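\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Cusp}{{\mathcal S}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CM}{{\rm CM}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\bs}{\backslash}
\newcommand{\sg}[1]{{}^\sigma\!#1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

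\begin{document}

\title{On the period relation for Yoshida lifts: a classical proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short classical proof of Saha's theorem comparing the Petersson norm of a weak Yoshida lift, of any level and character, with that of the elliptic newform of larger weight. The proof unfolds one convergent integral. It uses neither automorphic representations nor any special value theorem for Siegel modular forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
When one modular form is a lift of another, one expects their Petersson norms to be related up to an algebraic factor and a power of $\pi$. Furusawa~\cite{Fu} established such a relation for Saito--Kurokawa lifts. For the lifts of pairs of elliptic newforms introduced by Yoshida~\cite{Yo}, explicit inner product formulas are available under restrictions on the level~\cite{BSP,BDSP,HN}. Saha~\cite{Sa} proved a Galois equivariant relation in arbitrary level, assuming only that the Siegel cusp form has the Hecke eigenvalues of a Yoshida lift at almost all primes. Our aim is to give a simpler proof of his theorem.

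Saha's argument compares Morimoto's special value theorem for $\GSp_4\times\GL_2$~\cite{Mo1} with Shimura's for $\GL_2\times\GL_2$~\cite{Sh76}. It also draws on Garrett's theorem on Petersson products~\cite{Ga} and on the global $L$-packets of Roberts~\cite{Ro}. The relation was later extended by Morimoto~\cite{Mo2} and by Chen~\cite[\S4]{Ch}. Chen's deduction is the shortest we know: he factors the standard $L$-function of the lift and appeals to the algebraicity of critical values of standard $L$-functions. The difficulty is then carried by that algebraicity theorem. For results of this type see~\cite{PSS}, which uses the doubling method, and~\cite{Sh00,Bo}.

\subsection{A brief description of the weak Yoshida space}
Let $f$ and $g$ be elliptic newforms of weights $2k$ and $2$ whose characters are induced by one primitive character $\chi$. Write $a_f(n)$ and $a_g(n)$ for their Fourier coefficients divided by the first one. The \emph{weak Yoshida space} $Y'[f,g]$ consists of the Siegel cusp forms $F$ of degree $2$, weight $k+1$ and arbitrary level such that
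\begin{equation}\label{e:eigen}
\begin{aligned}
F|T(p)&=\big(p^{2-k}a_f(p)+p\,a_g(p)\big)F,\\
F|T_1(p^2)&=\big(\chi(p)(p^2-1)+p^{2-k}a_f(p)a_g(p)\big)F,\\
F|T_2(p^2)&=\chi(p)F
\end{aligned}
\end{equation}
for all but finitely many primes $p$. The operators are recalled in Section~\ref{s:hecke}. These equations say that the spin Euler factor of $F$ at $p$ is the product of the Euler factors of $f$ and $g$, in the unitary normalization. This is the space defined in~\cite[\S4.2]{Sa}, and it contains every Yoshida lift of $(f,g)$.

\subsection{The main result}
Let $\Q^{\CM}$ be the compositum of all CM fields. The group $\Aut(\C)$ acts on modular forms through their Fourier coefficients. All Petersson products are divided by the volume of the fundamental domain.

\begin{theorem}[Saha {\cite[\S5.1]{Sa}}]\label{t:main}
Let $f,g$ be as above with $k\ge6$, and let $F\in Y'[f,g]$. If the Fourier coefficients of $f$ and $F$ lie in $\Q^{\CM}$, then $\pi^2\langle F,F\rangle/\langle f,f\rangle\in\Q^{\CM}$, and
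$$\sigma\left(\frac{\pi^2\langle F,F\rangle}{\langle f,f\rangle}\right)=\frac{\pi^2\langle\sg F,\sg F\rangle}{\langle\sg f,\sg f\rangle}\qquad\text{for every }\sigma\in\Aut(\C).$$
\end{theorem}

Here is the plan of the proof. For each Fourier index $T$ we multiply a binary theta series by an Eisenstein series, and average, to get a cusp form $G_T$ with \emph{rational} Fourier coefficients. It depends only on $T$, the weight and the level. Unfolding gives
$$\pi^2\langle F,G_T\rangle=a(F,T)\cdot\pi^{-2k}D_T(f,g),$$
where $a(F,T)$ is the Fourier coefficient of $F$ and $D_T(f,g)$ is a non-zero value of a Rankin convolution of $f$ and $g$. It follows that $F$ is a linear combination of the projections of the $G_T$ to its eigenspace. So $\pi^2\langle F,F\rangle$ is a finite linear combination of the numbers $\pi^{-2k}D_T(f,g)$, whose relation to $\langle f,f\rangle$ is classical.

\subsection{Further remarks}
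Apart from textbook material on Siegel modular forms, theta series and Dirichlet $L$-values, we quote two results, both due to Shimura. One describes the action of $\Aut(\C)$ on Fourier expansions at the cusps (Theorem~\ref{t:rec}). The other concerns elliptic modular forms only (Theorem~\ref{t:rankin}) and is also an input to~\cite{Sa}. Everything else is proved below.

The method has clear antecedents. As in~\cite{Ch}, the underlying $L$-function is the standard one. The integral is that of Andrianov and Kalinin~\cite{AK}, which Sturm~\cite{St} and Harris~\cite{Ha1} applied to algebraicity questions. Proposition~\ref{p:euler} is a case of an identity of Andrianov~\cite{An}; we derive it from four linear equations. Indexing Fourier coefficients by lattices follows Hafner and Walling~\cite{HW}. Lemma~\ref{l:eis} is known, and the idea of proving it by separating Hecke eigenvalues goes back to Harris~\cite{Ha2}.

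The economy comes from the choice of data. Our theta series is cuspidal and our Eisenstein series converges, so we need no analytic continuation, differential operators or holomorphic projection. A congruence condition on the theta series removes the bad primes, so there are no ramified local integrals. The only auxiliary character has conductor dividing $4$, so there are no Gauss sums to follow. Finally, letting $T$ vary treats the whole eigenspace at once. This replaces both Garrett's theorem and the construction of an actual Yoshida lift. We do not treat the vector valued lifts covered by~\cite{Mo2,Ch}.

\section{Notations and basic facts on Siegel modular forms}

\subsection{Notations}
We put $e(z)=e^{2\pi iz}$ and $T[X]=X^tTX$. The principal congruence subgroup of level $N$ in $\Sp_4(\Z)$ is $\Gamma(N)$. For $\delta=\mat ABCD\in\GSp_4(\Q)$ with multiplier $\mu>0$, the action of weight $w$ on functions on the Siegel half space $\HH_2$ is
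$$(H|\delta)(Z)=\mu^w\det(CZ+D)^{-w}H(\delta Z).$$
For $X\in\GL_2$ let $m(X)=\diag(X,(X^t)^{-1})$. When a level $N$ is fixed and $X$ is invertible modulo $N$, we let $\gamma_X$ be any element of $\Sp_4(\Z)$ congruent to $m(X)$ modulo $N$.

\subsection{Siegel modular forms}\label{s:forms}
We refer to~\cite{AZ,Kl} for the general theory. Let $\MM_w(N)\supset\Cusp_w(N)$ be the spaces of modular forms and cusp forms of weight $w$ for $\Gamma(N)$. Their elements have expansions $H(Z)=\sum_Ta(H,T)e(\Tr TZ)$, where $T\ge0$ and $NT$ is half-integral. For cusp forms $a(H,T)=O((\det T)^{w/2})$, and
$$\langle H,G\rangle=\frac1{\vol(\Gamma(N)\bs\HH_2)}\int_{\Gamma(N)\bs\HH_2}H(Z)\overline{G(Z)}(\det Y)^{w-3}\,d({\rm Re}\,Z)\,dY,\qquad Y={\rm Im}\,Z.$$
By Siegel's formula, the volume lies in $\pi^3\Q^\times$.

\begin{theorem}[Shimura {\cite[\S\S9--10, in particular Lemma 10.5]{Sh00}}]\label{t:rec}
Let $H\in\MM_w(N)$ and $\sigma\in\Aut(\C)$, with $\sigma(e(1/N))=e(\nu/N)$. Then $\sg H\in\MM_w(N)$. If $\gamma=\mat ABCD$ and $\gamma'$ are elements of $\Sp_4(\Z)$ with $\gamma'\equiv\mat A{\nu B}{\nu^{-1}C}D\pmod N$, then ${}^\sigma(H|\gamma)=(\sg H)|\gamma'$.
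\end{theorem}

In particular, $\sigma$ preserves $\Cusp_w(N)$ and commutes with every $\gamma_X$. If $N\mid M$, then $\sigma$ also commutes with the orthogonal projection $\pr_N:\Cusp_w(M)\to\Cusp_w(N)$. Indeed, $\pr_N$ is the average over $\Gamma(N)/\Gamma(M)$, and $\gamma\mapsto\gamma'$ permutes this group.

We shall use the theta series
\begin{equation}\label{e:theta}
\sum_{X\in M_2(\Q)}\phi(X)\det X\;e(\Tr T[X]Z),
\end{equation}
where $T$ is rational and positive definite, and $\phi$ is supported on a lattice and periodic under a lattice. By the theta transformation formula~\cite[Ch.~II]{Fr}, \cite[Appendix A3]{Sh00}, this is a modular form of weight $2$ and some level, and its translates by $\Sp_4(\Z)$ are series of the same shape. It is therefore a \emph{cusp form}, since the factor $\det X$ kills all singular terms.

\section{Hecke operators and arithmeticity}\label{s:hecke}

\subsection{The action on Fourier coefficients}
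Let $p\nmid N$. The operators $T(p)$, $T_1(p^2)$, $T_2(p^2)$ on $\MM_w(N)$ belong to the $\Sp_4(\Z)$-double cosets of $\diag(1,1,p,p)$, $\diag(1,p,p^2,p)$, $pI_4$. Each sends $H$ to $\sum H|\delta$, where the representatives of the cosets $\Sp_4(\Z)\delta$ are chosen with $\delta\equiv\diag(1,1,\mu,\mu)\pmod N$. On $\Cusp_w(N)$ these are commuting normal operators. Conjugating the representatives shows that they commute with every $\gamma_X$, and with all of $\Sp_4(\Z)$ if $p\equiv1\pmod N$.

For a lattice $L=X\Z^2\subset\Q^2$, with $X$ integral and invertible at the primes dividing $N$, put
$$a_H(T,L)=(\det X)^{-w}a(H|\gamma_X,T[X]).$$
This is independent of the basis $X$, because for $U\in\GL_2(\Z)$ we may take $\gamma_{XU}=\gamma_Xm(U)$. It vanishes unless $T$ is \emph{integral on $L$}, by which we mean that $NT[v]\in\Z$ for all $v\in L$. We write $L'<L$ if $L'$ is a sublattice of index $p$. If $T$ is integral on $L$, let $\iota(L)$ be the number of isotropic lines of $NT$ in $L/pL$. Equivalently, $\iota(L)$ counts the $L'<L$ on which $T/p$ is integral.

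\begin{lemma}\label{l:hecke}
If $H\in\MM_w(N)$ and $T$ is integral on $L$, then
\begin{align*}
p^{w}a_{H|T(p)}(T,L)&=p^3a_H(pT,L)+p\sum_{L'<L}a_H(pT,p^{-1}L')+a_H(pT,p^{-1}L),\\
p^{2w}a_{H|T_1(p^2)}(T,L)&=(p\,\iota(L)-p-1)\,a_H(p^2T,p^{-1}L)\\
&\qquad+\sum_{L'<L}\big(p^3a_H(p^2T,p^{-1}L')+a_H(p^2T,p^{-2}L')\big),\\
p^{2w}a_{H|T_2(p^2)}(T,L)&=a_H(p^2T,p^{-1}L).
\end{align*}
If $T$ is not integral on $L$, both sides of the last formula vanish.
\end{lemma}

\begin{proof}
Replacing $(H,T)$ by $(H|\gamma_X,T[X])$, we may assume $L=\Z^2$. Take the usual triangular coset representatives $m(A)\mat{I}{S}{0}{\mu I}$, with $S\equiv0\pmod N$. Multiplied on the left by $\gamma_{A^{-1}}$, such a representative satisfies the required congruence, and it contributes
$$\mu^{-w}e(\Tr TS)\,a_H(\mu T,K),\qquad K=A^{-1}\Z^2,$$
to the coefficient at $T$. For $T_2(p^2)$ there is one coset, with $K=p^{-1}L$ and $S=0$. For $T(p)$, the lattices $K=L$, $p^{-1}L'$, $p^{-1}L$ occur $p^3$, $p$, $1$ times respectively, always with $S\in NM_2(\Z)$.

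The double coset of $T_1(p^2)$ consists of the integral matrices of multiplier $p^2$ that have rank one modulo $p$. Here $K=p^{-1}L'$ occurs $p^3$ times and $K=p^{-2}L'$ once, again with $S\in NM_2(\Z)$. The remaining cosets have $K=p^{-1}L$ and $S=Ncvv^t/p$, where $v$ runs over generators of the $p+1$ lines modulo $p$ and $0<c<p$. The sum of $e(\Tr TS)$ over these is $p\,\iota(L)-(p+1)$.
\end{proof}

\begin{corollary}\label{c:hecke}
The Hecke operators commute with the action of $\Aut(\C)$ on $\MM_w(N)$.
\end{corollary}

\begin{proof}
The formulas have rational coefficients, and $\sigma(a_H(T,L))=a_{\sg H}(T,L)$ by Theorem~\ref{t:rec}.
\end{proof}

\subsection{A rational Eisenstein series}
Let $M\ge3$ and $w\ge4$, and let $\Gamma_\infty$ be the subgroup of $\Gamma(M)$ where $C=0$. The series
$$E_w=\sum_{\gamma\in\Gamma_\infty\bs\Gamma(M)}1|\gamma=\sum_\gamma\det(CZ+D)^{-w}$$
converges absolutely, and uniformly on Siegel sets, to an element of $\MM_w(M)$.

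\begin{lemma}\label{l:eis}
The Fourier coefficients of $E_w$ are rational.
\end{lemma}

\begin{proof}
Fix a prime $p\equiv1\pmod M$. For $H\in\MM_w(M)$ put $c_H(n)=a(H,\diag(n,0))$. The lattices $L'<\Z^2$ have the bases $\mat p001$ and $\mat10{Mj}p$, $0\le j<p$, all congruent to $I$ modulo $M$. So Lemma~\ref{l:hecke} gives
\begin{equation}\label{e:phi}
c_{H|T(p)}(n)=(p+p^{3-w})\big(c_H(pn)+p^{w-1}c_H(n/p)\big),\qquad n\in M^{-1}\Z.
\end{equation}

We first check that $E_w$ is an eigenform. Let $\Delta$ be the set of integral matrices of multiplier $p$ congruent to $I$ modulo $M$, and $\Delta_\infty$ its subset where $C=0$. Write $\delta\in\Delta$ as $q\gamma$, where $\gamma\in\Sp_4(\Z)$ and $q$ has $C=0$ and $\det A>0$. Since $\det A$ is a power of $p$, the matrix $q$ is congruent modulo $M$ to some $q_0\in\Sp_4(\Z)$ with $C=0$. Then $\delta=(qq_0^{-1})(q_0\gamma)\in\Delta_\infty\Gamma(M)$. Hence
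$$E_w|T(p)=\sum_{\delta\in\Gamma_\infty\bs\Delta}1|\delta=\sum_{\gamma\in\Gamma_\infty\bs\Gamma(M)}\Big(\sum_{q\in\Gamma_\infty\bs\Delta_\infty}1|q\Big)\Big|\gamma=\lambda E_w,$$
because the inner sum is a constant. Taking $n=0$ in~\eqref{e:phi} gives $\lambda=(p+p^{3-w})(1+p^{w-1})$.

For $\gamma\in\Sp_4(\Z)$, the constant term of $E_w|\gamma$ is $(\pm1)^w$ if $C\equiv0$ and $\det D\equiv\pm1\pmod M$, and is zero otherwise. This number is rational and unchanged by $\gamma\mapsto\gamma'$. Let $\sigma\in\Aut(\C)$. By Theorem~\ref{t:rec} and Corollary~\ref{c:hecke}, every $\Sp_4(\Z)$-translate $H$ of $\sg E_w-E_w$ has constant term zero and satisfies $H|T(p)=\lambda H$.

For each such $H$, the image $\sum c_H(n)e(nz)$ under Siegel's $\Phi$-operator is therefore an elliptic cusp form of weight $w$. By~\eqref{e:phi},
$$c_H(p^rn)=(1+p^{w-1}+\dots+p^{r(w-1)})\,c_H(n)\qquad\text{if }p\nmid Mn.$$
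Hecke's bound $c_H(n)=O(n^{w/2})$ forces $c_H=0$. Thus $H$ is a cusp form, and $(\det Y)^{w/2}|H|$ is bounded. The operator $T(p)$ multiplies the supremum of this function by at most the number of its cosets, which is $1+p+p^2+p^3<p^w<\lambda$. So $H=0$, that is, $\sg E_w=E_w$.
\end{proof}

\section{Fourier coefficients in the weak Yoshida space}

From now on $k\ge6$, and $N$ is a multiple of $4$ and of the levels of $f$ and $g$. Let $W[f,g]$ be the subspace of $\Cusp_{k+1}(N)$ on which~\eqref{e:eigen} holds for all $p\nmid N$. Every element of $Y'[f,g]$ lies in $W[f,g]$ for a suitable $N$. Recall that $\overline{a_f(n)}=\bar\chi(n)a_f(n)$ and $\overline{a_g(n)}=\bar\chi(n)a_g(n)$ for $n$ prime to $N$.

Given $T>0$ with $NT$ half-integral, put
$$d=\det(2NT),\qquad Q=Nd,\qquad\epsilon(n)=\Big(\frac{-d}{n}\Big),\qquad\psi(n)=\Big(\frac{-4}{n}\Big)^k.$$
We write $\LL_Q(s,\eta)=\sum_{(n,Q)=1}\eta(n)n^{-s}$.

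\begin{proposition}\label{p:euler}
For $H\in W[f,g]$ and $s>3$,
$$\sum_{(n,Q)=1}\frac{\psi(n)}{n^{s-1}}\sum_{[\Z^2:L]=n}a_H(T,L)=a(H,T)\,\frac{\LL_Q(s,\psi)}{\LL_Q(s+1,\psi\epsilon)}\sum_{(n,Q)=1}\frac{\psi(n)a_f(n)\overline{a_g(n)}}{n^{s+k}}.$$
All the series converge absolutely, and the last one is real and non-zero.
\end{proposition}

\begin{proof}
The trivial bounds give $a_H(T,L)=O(1)$ and $a_f(n)a_g(n)=O(n^{k+1})$. Since $\Z^2$ has $\sum_{m\mid n}m$ sublattices of index $n$, the series converge absolutely.

Fix a prime $p\nmid Q$ and a sublattice $L_0\subset\Z^2$ of index prime to $pQ$. Let $L$ run over the sublattices of $L_0$ of $p$-power index $p^{r(L)}$. Choose $\omega$ with $\omega^2=\chi(p)$, and put
$$x=\frac{a_f(p)}{\omega p^{k-1/2}},\qquad y=\frac{a_g(p)}{\omega p^{1/2}},\qquad b_j(L)=\frac{p^{r(L)}\,a_H(p^jT,L)}{(\omega p^{k-1/2})^{j}}\quad(j\in\Z).$$
In this notation, Lemma~\ref{l:hecke} and~\eqref{e:eigen} say that $p\,b_j(pL)=b_{j+2}(L)$ and
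\begin{align}
(x+y)\,b_j(L)&=b_{j+1}(L)+b_{j-1}(L)+\sum_{L'<L}b_{j-1}(L')\qquad(p^jT\text{ integral on }L),\label{e:R1}\\
(xy+1)\,b_0(L)&=\frac{\iota(L)-1}{p}\,b_0(L)+\sum_{L'<L}\big(b_0(L')+b_{-2}(L')\big).\label{e:R2}
\end{align}
Set $\beta=b_0(L_0)$ and introduce the formal power series
$$B_j=\sum_Lb_j(L)t^{r(L)},\qquad J=\sum_L\frac{\iota(L)-1}{p}\,b_0(L)t^{r(L)}.$$
Let $\sum^*$ denote summation over those $L$ on which $T/p$ is integral. We claim that
\begin{align}
\sum_Lt^{r(L)}\sum_{L'<L}b_j(L')&=t^{-1}\big(B_j-b_j(L_0)\big)+tB_{j+2},\label{e:C1}\\
\sideset{}{^*}\sum_Lt^{r(L)}\sum_{L'<L}b_{-2}(L')&=t^{-1}B_{-2}+tJ,\label{e:C2}\\
\sideset{}{^*}\sum_Lt^{r(L)}b_0(L)&=J-\epsilon(p)\beta/p.\label{e:C3}
\end{align}

To see this, count how often each $L'$ occurs. In~\eqref{e:C1}, a lattice $L'=pK$ with $K\subset L_0$ occurs $p+1$ times, once for each $L<K$. Any other $L'\ne L_0$ has cyclic quotient $L_0/L'$, so it occurs once. The surplus is $\sum_Kp\,b_j(pK)t^{r(K)+1}=tB_{j+2}$.

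In~\eqref{e:C2}, the lattice $pK$ occurs $\iota(K)$ times. Any other $L'$ has the form $\Z v+p^rL_0$ with $v\in L_0\setminus pL_0$. If $b_{-2}(L')\ne0$, then $T/p^2$ is integral on $L'$, and this forces $r\ge2$ because $T$ is non-degenerate on $L_0/pL_0$. So $T/p$ is integral on $\Z v+p^{r-1}L_0$, and $L'$ occurs once. The surplus is now $\sum_K(\iota(K)-1)b_{-2}(pK)t^{r(K)+1}=tJ$.

For~\eqref{e:C3}, note that $\iota(L_0)=1+\epsilon(p)$. For $L\ne L_0$ the form is degenerate modulo $p$, so $\iota(L)$ is $p+1$ if $T/p$ is integral on $L$, and $1$ otherwise. This proves the claim.

Now multiply~\eqref{e:R1} for $j=0,1,-1$, and~\eqref{e:R2}, by $t^{r(L)}$, and sum each over the lattices for which it holds. Since $b_j(L_0)=0$ for $j<0$, we obtain
\begin{align*}
(x+y)B_0&=(1+t)(B_1+t^{-1}B_{-1}),\\
(x+y)B_1&=(1+t)(B_2+t^{-1}B_0)-t^{-1}\beta,\\
(x+y)B_{-1}&=(1+t)(J+t^{-1}B_{-2})-\epsilon(p)\beta/p,\\
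(xy+1)B_0&=(tB_2+J+t^{-1}B_{-2})+(t+t^{-1})B_0-t^{-1}\beta.
\end{align*}
Multiply the first equation by $t^2(x+y)$ and substitute the second and third. The series $B_2$, $J$, $B_{-2}$ then appear only in the combination $tB_2+J+t^{-1}B_{-2}$, which the fourth equation eliminates. The result is
$$P(t)B_0=(1+t)\big(1-\epsilon(p)t/p\big)\beta,\qquad P(t)=1-xyt+(x^2+y^2-2)t^2-xyt^3+t^4.$$

On the other hand, $p^{-kr}a_f(p^r)\overline{a_g(p^r)}=u_r(x)u_r(y)$, where $\sum u_r(x)t^r=(1-xt+t^2)^{-1}$. The elementary identity behind the Rankin convolution is
\begin{equation}\label{e:rankin}
P(t)\sum_{r\ge0}u_r(x)u_r(y)t^r=1-t^2.
\end{equation}
Therefore
$$\sum_La_H(T,L)(pt)^{r(L)}=B_0=a_H(T,L_0)\,\frac{1-\epsilon(p)t/p}{1-t}\sum_{r\ge0}\frac{a_f(p^r)\overline{a_g(p^r)}}{p^{kr}}\,t^r.$$
A sublattice of $\Z^2$ of index $p^rm$, with $p\nmid m$, lies in exactly one $L_0$ of index $m$. So we may put $t=\psi(p)p^{-s}$ and apply this formula one prime at a time, which proves the identity. The last series in the statement has real terms, and by~\eqref{e:rankin} it is an absolutely convergent product of non-zero factors.
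\end{proof}

\section{Petersson norms and special values}

\subsection{Special values for $\GL_1$ and $\GL_2\times\GL_2$}
Let $m\ge2$ and $c\ge1$ be integers, and let $\eta$ be the quadratic or trivial character attached to $\Q(\sqrt{(-1)^mc})$. The evaluation of Dirichlet $L$-values by Bernoulli numbers shows that $L(m,\eta)\in\pi^m\sqrt c\,\Q^\times$. Taking $(m,c)=(k-2,1)$ and $(k-1,d)$, we get
\begin{equation}\label{e:dirichlet}
\frac{\LL_Q(k-2,\psi)}{\LL_Q(k-1,\psi\epsilon)}\in\frac1{\pi\sqrt d}\,\Q^\times.
\end{equation}

\begin{theorem}[Shimura {\cite[Theorem 3]{Sh76}}]\label{t:rankin}
Let $f=\sum a_ne(nz)$ be a newform of weight $\kappa$ with $a_1=1$, and let $h=\sum b_ne(nz)$ be a cusp form of weight $l<\kappa$, of any level and character. Put $D(s,f,h)=\sum a_nb_nn^{-s}$. For integers $m$ with $(\kappa+l-2)/2<m<\kappa$ and all $\sigma\in\Aut(\C)$,
$$\sigma\left(\frac{D(m,f,h)}{\pi^\kappa\langle f,f\rangle}\right)=\frac{D(m,\sg f,\sg h)}{\pi^\kappa\langle\sg f,\sg f\rangle}.$$
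\end{theorem}

We apply this with $m=2k-2$, taking for $h$ the twist of $\sum a_g(n)e(nz)$ by the character $\psi\bar\chi$ modulo $Q$. Thus, if $f$ has first coefficient $1$, the number
$$D_T(f,g)=\sum_{(n,Q)=1}\psi(n)a_f(n)\overline{a_g(n)}\,n^{2-2k}$$
satisfies
\begin{equation}\label{e:equiv}
\sigma\left(\frac{D_T(f,g)}{\pi^{2k}\langle f,f\rangle}\right)=\frac{D_T(\sg f,\sg g)}{\pi^{2k}\langle\sg f,\sg f\rangle}.
\end{equation}
By Proposition~\ref{p:euler} with $s=k-2>3$, the number $D_T(f,g)$ is real and non-zero.

\subsection{A rational kernel for the Fourier coefficients}

\begin{proposition}\label{p:kernel}
There is a form $G_T\in\Cusp_{k+1}(N)$ with rational Fourier coefficients, depending only on $k$, $N$ and $T$, such that
$$\pi^2\langle H,G_T\rangle=a(H,T)\,\pi^{-2k}D_T(f,g)$$
for all pairs $(f,g)$ as above and all $H\in W[f,g]$.
\end{proposition}

\begin{proof}
For $u\in\GL_2(\Z/Q\Z)$, let $\theta_u$ be the series~\eqref{e:theta} in which $\phi$ is the indicator function of the integral matrices congruent to $u$ modulo $Q$. Choose a multiple $M$ of $Q$ such that every $\theta_u$ lies in $\Cusp_2(M)$. With $E_{k-1}$ the Eisenstein series of level $M$, put
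$$G=\sum_u\psi(\det u)\,\pr_N(\theta_uE_{k-1})\big|\gamma_u^{-1}\in\Cusp_{k+1}(N).$$
By Lemma~\ref{l:eis} and the remarks after Theorem~\ref{t:rec}, $G$ is fixed by $\Aut(\C)$, so its coefficients are rational.

We have $\langle H,G\rangle=\sum_u\psi(\det u)\langle H|\gamma_u,\theta_uE_{k-1}\rangle$. As cusp forms decay rapidly, we may unfold $E_{k-1}$ and integrate over $\Gamma_\infty\bs\HH_2$. The group $\Gamma_\infty$ is generated by the translations by symmetric matrices in $M\cdot M_2(\Z)$ and by $m(\mathcal U)$, where $\mathcal U$ is the principal congruence subgroup of level $M$ in $\SL_2(\Z)$. Integrating over ${\rm Re}\,Z$ and then unfolding the action of $\mathcal U$ on $Y$ gives
$$\langle H,G\rangle=\frac{M^3}{\vol(\Gamma(M)\bs\HH_2)}\sum_X\psi(\det X)\det X\;a(H|\gamma_X,T[X])\int_{Y>0}e^{-4\pi\Tr T[X]Y}(\det Y)^{k-2}dY.$$
Here $X$ runs over the integral matrices with determinant prime to $Q$, modulo right multiplication by $\mathcal U$. The integral is
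$$\sqrt\pi\,\Gamma(k-\tfrac12)\Gamma(k-1)\,(4\pi)^{1-2k}(\det T)^{1/2-k}\,|\det X|^{1-2k}.$$
Let $L=X\Z^2$ and $n=|\det X|$. Since $\psi(-1)=(-1)^k$, the factor in front of the integral is $\psi(n)n^{k+2}a_H(T,L)$. Each $L$ arises from $[\GL_2(\Z):\mathcal U]$ classes of $X$. Hence
$$\langle H,G\rangle=\rho\,\pi^{-2k-1}\sqrt d\sum_{(n,Q)=1}\frac{\psi(n)}{n^{k-3}}\sum_{[\Z^2:L]=n}a_H(T,L),$$
where $\rho\in\Q^\times$ does not depend on $f$, $g$ or $H$. This is the series of Proposition~\ref{p:euler} at $s=k-2$, and its absolute convergence justifies the termwise integration. By that proposition and~\eqref{e:dirichlet}, a rational multiple $G_T$ of $G$ has the required property.
\end{proof}

\subsection{The proof of Theorem~\ref{t:main}}
On $\Q^{\CM}$, complex conjugation commutes with every $\sigma\in\Aut(\C)$. We may therefore divide $f$ by its first coefficient. Choose $N$ so that $F\in W[f,g]$.

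The space $\Cusp_{k+1}(N)$ is the orthogonal sum of the joint eigenspaces of the Hecke operators at the primes $p\nmid N$. By Corollary~\ref{c:hecke} and~\eqref{e:eigen}, $\sigma$ permutes these eigenspaces and carries $W[f,g]$ to $W[\sg f,\sg g]$. Let $G_T[f,g]$ be the component of $G_T$ in $W[f,g]$. Since $\sigma$ fixes $G_T$, it carries $G_T[f,g]$ to $G_T[\sg f,\sg g]$.

As $D_T(f,g)\ne0$, Proposition~\ref{p:kernel} shows that a form in $W[f,g]$ orthogonal to every $G_T[f,g]$ has no non-zero Fourier coefficient. So the $G_T[f,g]$ span $W[f,g]$, and there are finite sums
$$F=\sum_Tc_T\,G_T[f,g],\qquad\sg F=\sum_T\sigma(c_T)\,G_T[\sg f,\sg g]$$
with $c_T\in\C$. Pair the second equation with $\sg F$. Proposition~\ref{p:kernel} and~\eqref{e:equiv} give
$$\frac{\pi^2\langle\sg F,\sg F\rangle}{\langle\sg f,\sg f\rangle}=\sum_T\sigma(c_T)\,\overline{\sigma(a(F,T))}\,\frac{D_T(\sg f,\sg g)}{\pi^{2k}\langle\sg f,\sg f\rangle}=\sigma\left(\sum_Tc_T\,\overline{a(F,T)}\,\frac{D_T(f,g)}{\pi^{2k}\langle f,f\rangle}\right),$$
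where the second equality uses $a(F,T)\in\Q^{\CM}$. The case $\sigma=1$ identifies the sum in parentheses with $\pi^2\langle F,F\rangle/\langle f,f\rangle$, which proves the equivariance. Finally, an automorphism that fixes $\Q^{\CM}$ pointwise fixes $f$ and $F$, and hence this ratio. So the ratio lies in $\Q^{\CM}$. \qed

\end{document}
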